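# Synchronized CTL over One-Counter Automata is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of model checking Synchronized Computation-Tree Logic (CTL+Sync) over One-Counter Automata (OCAs). This logic extends CTL with operators that compare different computations at the same time step. Almagor, Assa and Boker proved the problem decidable, with a non-elementary upper bound for the full logic and an $\mathsf{EXP}^{\mathsf{NEXP}}$ bound for its universal fragment. The known lower bound was PSPACE.

We show that the problem is PSPACE-complete for the full logic. The upper bound survives the addition of all operators that are first-order definable, with bounded quantifier rank, from reachability in an exact number of steps. We also classify three neighbouring problems. Model checking CTL+Sync is EXPSPACE-complete over OCAs with binary updates, $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$-complete over finite Kripke structures, and undecidable over pushdown systems.

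## 1 Introduction

CTL can state that every computation of a system reaches a goal, but not that all computations reach it at the same moment. To express such requirements, Chatterjee and Doyen [3] introduced CTL+Sync, which adds two operators to CTL. The formula $\varphi\,UA\,\psi$ asks for a level $k$ of the computation tree on which $\psi$ holds everywhere, with $\varphi$ holding everywhere on the earlier levels. The formula $\varphi\,UE\,\psi$ asks for a level $k$ such that each earlier level contains a $\varphi$-node with a $\psi$-descendant on level $k$. These properties are not regular, so the usual tree-automata methods do not apply to them.

One-counter automata are among the simplest infinite-state systems. Model checking CTL over them is PSPACE-complete [13, 7]. Göller and Lohrey [7] also showed that the counter values satisfying a CTL formula form an ultimately periodic set, with exponential threshold and period.

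Almagor, Assa and Boker [1] brought the logic and the model together. They proved decidability by translating formulas to Presburger Arithmetic, at a non-elementary cost. For the fragment CTL+UA, which omits $UE$, they gave an $\mathsf{EXP}^{\mathsf{NEXP}}$ bound, and a $\mathsf{P}^{\mathsf{NP}}$ bound when the automaton and the nesting depth are fixed. They left open the gap to the PSPACE lower bound inherited from CTL. We know of no later improvement.

In this work we close the gap, for the fragment and for the full logic: **model checking CTL+Sync over OCAs is PSPACE-complete** (Theorem 11). For a fixed automaton and a fixed nesting depth, it takes linear time (Corollary 13).

Our proof follows [7, 1] in establishing periodicity by induction on the formula, and follows [1] in describing the synchronization operators arithmetically. The procedure of [1] can lose an exponential at each operator, when it converts between periodic sets and formulas. We never construct these formulas. Instead, we track two numbers: the largest *coefficient* in an inequality, and a common *modulus*.

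The path-length relation of an OCA has polynomial coefficients, by results on Parikh images [2, 8]. The operands of an operator may have huge periods, but they contribute only to the modulus. Since an operator has a constant number of quantifiers, the coefficients remain polynomial throughout quantifier elimination. The result is again a periodic set, so the coefficients are reset before the next operator. Each operator therefore multiplies the period by a number that depends only on the automaton and has polynomially many bits. The same argument bounds the synchronization times, which lets us search for them in polynomial space.

The argument applies to every first-order operator of bounded rank, and we present it in this generality. The closest result in method is To's PSPACE bound for first-order logic with reachability over OCAs [15], which also uses quantifier elimination. That logic cannot refer to the length of a path.

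Finally, Section 6 treats the neighbouring classes of systems. In particular, it closes the gap left in [3] for finite structures.

| Systems | Previously known for CTL+Sync | This paper |
|---|---|---|
| Finite | $\mathsf{P}^{\mathsf{NP}}_{\parallel}$-hard, in $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$ [3] | $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$-complete |
| OCAs | PSPACE-hard [7], non-elementary upper bound [1] | PSPACE-complete |
| OCAs, binary updates | EXPSPACE-hard [6] | EXPSPACE-complete |
| Pushdown | – | undecidable |

## 2 Preliminaries

**One-Counter Automata.** An OCA $\mathcal A=\langle S,\Delta,L\rangle$ has a finite set $S$ of states, transitions $\Delta\subseteq S\times\{{=}0,{>}0\}\times\{-1,0,1\}\times S$, and a labeling $L$ of states by sets of atomic propositions. Throughout, $n=|S|$.

A *configuration* is a pair $(s,v)\in S\times\mathbb N$. There is a step $(s,v)\to(s',v+e)$ if $(s,g,e,s')\in\Delta$, the value $v$ satisfies the guard $g$, and $v+e\ge0$. As in [1], every configuration must have a successor. A *path* is a sequence of configurations connected by steps, and its *length* is the number of steps. We write $c\xrightarrow{\ell}c'$ if some path of length exactly $\ell$ leads from $c$ to $c'$.

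We often use two simple facts. A path cannot skip a counter value. Also, a path with positive counter values remains a path when all values are shifted by the same amount, provided they stay positive.

**CTL+Sync.** Formulas are given by
$$\varphi::=\mathtt{true}\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid EX\varphi\mid E\varphi U\varphi\mid A\varphi U\varphi\mid\varphi\,UA\,\varphi\mid\varphi\,UE\,\varphi .$$
We write $[\![\varphi]\!]$ for the set of configurations satisfying $\varphi$. The *depth* of $\varphi$ is the nesting depth of its non-Boolean operators.

The CTL operators have their usual meaning, which we express through two operations on sets $X,Y$ of configurations. A *witness* for $\mathrm{EU}(X,Y)$ is a finite path whose last configuration is in $Y$ and whose other configurations are in $X$. A *witness* for $\mathrm{EG}(X)$ is an infinite path within $X$. Each of these two sets consists of the configurations from which a witness starts. Then $[\![E\varphi U\psi]\!]=\mathrm{EU}([\![\varphi]\!],[\![\psi]\!])$ and
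$$[\![\neg A\varphi U\psi]\!]=\mathrm{EU}([\![\neg\psi]\!],[\![\neg\varphi\wedge\neg\psi]\!])\ \cup\ \mathrm{EG}([\![\neg\psi]\!]).\tag{1}$$

Let $X_1=[\![\varphi]\!]$ and $X_2=[\![\psi]\!]$. A configuration $c$ satisfies $\varphi\,UA\,\psi$ if
$$\exists k\,\Big[\forall c'\big(c\xrightarrow{k}c'\Rightarrow X_2(c')\big)\wedge\forall j{<}k\ \forall c'\big(c\xrightarrow{j}c'\Rightarrow X_1(c')\big)\Big].\tag{2}$$
It satisfies $\varphi\,UE\,\psi$ if
$$\exists k\,\Big[\exists c'\big(c\xrightarrow{k}c'\wedge X_2(c')\big)\wedge\forall j{<}k\ \exists h,c',c''\big(j+h=k\wedge c\xrightarrow{j}c'\wedge X_1(c')\wedge c'\xrightarrow{h}c''\wedge X_2(c'')\big)\Big].\tag{3}$$

The *model-checking problem* is to decide whether $c\in[\![\varphi]\!]$, given $\mathcal A$, $\varphi$, and a configuration $c$ whose counter is written in binary.

**Remark 1 (The bound zero).** For $k\ge1$, the first conjunct of (3) follows from the second. The definitions printed in [3, 1] omit it, so that, read literally, $k=0$ satisfies $UE$ vacuously. We use the intended reading, under which $\mathtt{true}\,UE\,\psi$ is equivalent to $EF\psi$, as stated in [3]. Our upper bounds hold under both readings.

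**First-Order Operators.** Consider first-order formulas with two sorts of variables, for configurations and for natural numbers, and with atoms of the forms
$$c'\xrightarrow{i}c'',\qquad X_t(c'),\qquad i<j,\qquad i=1,\qquad i+j=k .$$
An *operator* is such a formula $\theta(c)$, over predicates $X_1,\dots,X_r$, with no free variable other than the configuration variable $c$. Its *rank* is its quantifier depth. It maps sets $X_1,\dots,X_r$ to the set $\theta(X_1,\dots,X_r)$ of configurations that satisfy it.

The logic $\mathrm{CTL{+}FO}_q$ has the Boolean connectives, $E\varphi U\psi$, $A\varphi U\psi$, and $\theta(\varphi_1,\dots,\varphi_r)$ for every operator $\theta$ of rank at most $q$. The operators are written out in the input.

The operators $EX$, (2) and (3) have ranks 2, 3 and 5, so $\mathrm{CTL{+}FO}_5$ contains CTL+Sync. It also contains the operators of [3] for infinitely many synchronization points, such as $\forall j\,\exists k{>}j\ \forall c'(c\xrightarrow{k}c'\Rightarrow X_1(c'))$.

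## 3 Periodicity and Path Lengths over OCAs

This section prepares two tools: bounds for the CTL operators on periodic sets, and a description of the relation $\xrightarrow{\ell}$ by small vectors.

### 3.1 Periodicity

We use a single number as both threshold and period. For $R\ge1$, a set $X\subseteq\mathbb N$ is *$R$-periodic* if $v\in X\iff v+R\in X$ for all $v>R$. A set of configurations is $R$-periodic if, for each state, its set of counter values is $R$-periodic. The $R$-periodic sets are closed under Boolean operations, and they are $R'$-periodic for every multiple $R'$ of $R$.

The next lemma is a variant of [7, Theorem 1]. We include a proof because we need it for arbitrary periodic operands.

**Lemma 2.** *If $X$ and $Y$ are $R$-periodic, then $\mathrm{EU}(X,Y)$ and $\mathrm{EG}(X)$ are $(4n\cdot n!\cdot R)$-periodic.*

*Proof.* Let $Z$ be either set, let $Z_w=\{s:(s,w)\in Z\}$, and put $K=n!$. For $v>R$, define:

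- $G_v$, the set of states $s$ such that $(s,v+R)$ has a witness whose counter values all exceed $v$;
- $s\leadsto_v s'$, if there is a path from $(s,v+R)$ to $(s',v)$ in which every configuration but the last lies in $X$ and has counter value above $v$.

Shifting paths by $R$ shows that $G_v$ and $\leadsto_v$ depend only on $v\bmod R$. Fix $v\in(R,2R]$, and for $U\subseteq S$ put
$$f(U)=G_v\cup\{s: s\leadsto_v s'\text{ for some }s'\in U\}.$$
For $w\ge v$ with $w\equiv v \pmod R$, a witness from $(s,w+R)$ either stays above $w$ or reaches $w$ for a first time. Hence $Z_{w+R}=f(Z_w)$, and so $Z_{v+iR}=f^i(Z_v)$.

Now $s\in f^i(U)$ iff there is a $\leadsto_v$-walk from $s$ that has length less than $i$ and ends in $G_v$, or has length exactly $i$ and ends in $U$. A walk of length $i\ge n$ contains a cycle of length at most $n$, so it can be lengthened by exactly $K$. Thus $f^i(U)\subseteq f^{i+K}(U)$ for $i\ge n$.

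The chain $f^n(U)\subseteq f^{n+K}(U)\subseteq\cdots$ can grow strictly at most $n$ times. So $f^{n+jK}(U)=f^{n+(j+1)K}(U)$ for some $j\le n$. Applying $f$ repeatedly gives $f^i(U)=f^{i+K}(U)$ for all $i\ge n+nK$.

Every $w>4nKR$ has the form $v+iR$ with $v\in(R,2R]$ and $i\ge n+nK$. Therefore $Z_w=Z_{w+KR}$ for all such $w$, and the lemma follows. ∎

Witnesses can also be kept short, by the hill-cutting technique of Valiant and Paterson [16].

**Lemma 3.** *Let $X,Y$ be $R$-periodic, let $c$ have counter value at most $2R$, and put $D=n(n^2+n+2)R$.*

1. *If $c\in\mathrm{EU}(X,Y)$, then $c$ has a witness of length less than $D$.*
2. *$c\in\mathrm{EG}(X)$ iff some path of length $D$ from $c$ lies within $X$.*

*Proof.* Put $H=(n^2+n+2)R$. Exactly $D$ configurations have counter value below $H$. So a path from $c$ of length at least $D$ either repeats a configuration or has a position $t$ with counter value $H$.

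In the latter case, consider the $n^2+n+1$ *heights* $2R,3R,\dots,H$. For a height $h$, let $\alpha(h)$ be the last position up to $t$ with counter value $h$. Let $\omega(h)$ be the first position from $t$ onward with counter value $h$, if there is one. The counter is at least $h$ from $\alpha(h)$ to $\omega(h)$, or to the end of the path if $\omega(h)$ is undefined.

(1) A shortest witness repeats no configuration. Suppose its length is at least $D$. Associate with each height the state at $\alpha(h)$, together with the state at $\omega(h)$ or the mark "undefined". There are $n(n+1)$ possibilities, so two heights $h<h'$ agree.

Delete the part between $\alpha(h)$ and $\alpha(h')$ and, if defined, the part between $\omega(h')$ and $\omega(h)$. Lower the part from $\alpha(h')$ to $\omega(h')$, or to the end, by $h'-h$. The lowered values are at least $h>R$, and $R$ divides $h'-h$. Thus we obtain a path, and membership in $X$ and $Y$ is unchanged. This is a shorter witness, a contradiction.

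(2) One direction is immediate. Conversely, take a path of length $D$ within $X$. If it repeats a configuration, iterate the loop. Otherwise, two heights $h<h'$ have the same state at $\alpha(h)$ and $\alpha(h')$. The part between these positions stays above $R$ and raises the counter by a multiple of $R$. It can therefore be repeated forever within $X$. ∎

### 3.2 Linear Sets for Path Lengths

A *linear set* with *offset* $\mathbf u$ and *generators* $\mathbf p_1,\dots,\mathbf p_k$ is the set $\{\mathbf u+\sum_i\lambda_i\mathbf p_i:\lambda_i\in\mathbb N\}$. The *Parikh image* of a language is the set of letter-count vectors of its words.

A *one-counter acceptor* is a nondeterministic finite automaton (NFA), with $\varepsilon$-moves, whose transitions may increment, decrement or zero-test a nonnegative counter. It starts with counter zero and accepts by final state. We use two published results.

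**Theorem 4.** *Fix an alphabet of size $k$.*

1. *(Atig et al. [2].) For every one-counter acceptor with $N$ states, there is an NFA with $\mathrm{poly}(N)$ states whose language has the same Parikh image.*
2. *(Kopczyński and To [8].) The Parikh image of an NFA with $N$ states is a finite union of linear sets, each with at most $k$ generators. The generators have entries at most $N$, and the offsets have entries at most $\mathrm{poly}(N)$.*

For states $s,s'$ of $\mathcal A$, let $\mathit{Path}_{s,s'}=\{(v,\ell,v'):(s,v)\xrightarrow{\ell}(s',v')\}$.

**Lemma 5.** *There is a polynomial $b$, independent of $\mathcal A$, such that each $\mathit{Path}_{s,s'}$ is a finite union of linear sets with three generators, whose offsets and generators have entries at most $b(n)$.*

*Proof.* Build a one-counter acceptor over $\{x,y,z\}$ with three phases. It first reads $x$'s, incrementing on each. It then simulates $\mathcal A$ from $s$, reading one $y$ per step; a guard ${>}0$ is checked by a silent decrement followed by a silent increment. From $s'$ it may enter the last phase, in which it reads $z$'s, decrementing on each, and accepts after a zero test.

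This acceptor has $O(n^2)$ states. Its language is $\{x^vy^\ell z^{v'}:(v,\ell,v')\in\mathit{Path}_{s,s'}\}$. Apply both parts of Theorem 4 with $k=3$, adding zero generators if necessary. ∎

## 4 Bounding Synchronization via Presburger Arithmetic

In this section we show that a first-order operator increases the period of its operands by a factor that is independent of that period.

A subset of $\mathbb Z^d$ is *$m$-invariant* if it is closed under adding vectors of $m\mathbb Z^d$. For integers $a,m\ge1$, a set $E\subseteq\mathbb N^d$ is *$(a,m)$-simple* if, as a subset of $\mathbb Z^d$, it is a Boolean combination of

- $m$-invariant sets, and
- half-spaces $\boldsymbol\alpha\cdot\mathbf x\le\beta$ with integer parameters satisfying $\|\boldsymbol\alpha\|_\infty\le a$ and $|\beta|\le m$.

We place no bound on the size of the Boolean combination.

**Observation 6.**

1. *The $(a,m)$-simple sets are closed under finite unions, finite intersections, complement in $\mathbb N^d$, permutation of coordinates, and product with $\mathbb N$.*
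2. *An $(a,m)$-simple set is $(a',m')$-simple whenever $a\le a'$ and $m$ divides $m'$.*
3. *An $R$-periodic subset of $\mathbb N$ is $(1,R)$-simple. An $(a,m)$-simple subset of $\mathbb N$ is $m$-periodic.*

The first two items hold by definition, since $\mathbb N^d$ is $(1,1)$-simple. For the third, an $R$-periodic set consists of a subset of $[0,R]$ and the part above $R$ of an $R$-invariant set. Conversely, an inequality $\alpha v\le\beta$ with $|\beta|\le m$ has the same truth value for all $v>m$.

The next lemma is Cooper's quantifier elimination [4], with bookkeeping in the style of Oppen [11]. What matters for us is that the new coefficients do not depend on $m$, and that the new modulus is linear in $m$.

**Lemma 7.** *Let $E\subseteq\mathbb N^{d+1}$ be $(a,m)$-simple, and let $E'=\{\mathbf x:\exists y\ (\mathbf x,y)\in E\}$.*

1. *For $\mathbf x\in E'$, the least $y$ with $(\mathbf x,y)\in E$ is at most $a(\|\mathbf x\|_1+2m)$.*
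2. *$E'$ is $(3a^2,\ (3a^2)!\cdot m)$-simple.*

*Proof.* Fix a Boolean combination describing $E$. Let $\mathbf x\in E'$ and let $y$ be least with $(\mathbf x,y)\in E$. Then $(\mathbf x,y-m)\notin E$, by minimality or because $y-m<0$.

These two points belong to the same $m$-invariant sets. So some half-space $\boldsymbol\alpha\cdot\mathbf x+\gamma y\le\beta$ of the description contains exactly one of them. It follows that $\gamma\ne0$ and $|\boldsymbol\alpha\cdot\mathbf x+\gamma y-\beta|\le am$. After changing signs if necessary, we have
$$\gamma y=\beta'-\boldsymbol\alpha\cdot\mathbf x,\qquad 1\le\gamma\le a,\quad\|\boldsymbol\alpha\|_\infty\le a,\quad|\beta'|\le(a+1)m.\tag{4}$$
This proves the first claim.

For each of the finitely many integer triples $(\boldsymbol\alpha,\beta',\gamma)$ within the bounds of (4), let
$$y(\mathbf x)=(\beta'-\boldsymbol\alpha\cdot\mathbf x)/\gamma,\qquad C=\{\mathbf x\in\mathbb Z^d:y(\mathbf x)\in\mathbb Z\}.$$
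By (4), $E'$ is the union, over these triples, of the sets $\{\mathbf x\in C:(\mathbf x,y(\mathbf x))\in E\}$. It suffices to show that each of these sets is simple with the stated parameters.

The set $C$ is $\gamma$-invariant. On $C$, substitute $y(\mathbf x)$ into the description of $E$. A half-space $\boldsymbol\alpha_1\cdot\mathbf x+\gamma_1y\le\beta_1$ becomes
$$(\gamma\boldsymbol\alpha_1-\gamma_1\boldsymbol\alpha)\cdot\mathbf x\le\gamma\beta_1-\gamma_1\beta'.$$
In absolute value, its coefficients are at most $2a^2$ and its constant is at most $am+a(a+1)m\le3a^2m$.

An $m$-invariant set becomes a $\gamma m$-invariant subset of $C$, because adding a vector of $\gamma m\mathbb Z^d$ to $\mathbf x$ changes $y(\mathbf x)$ by a multiple of $m$. Since $\gamma$ divides $(3a^2)!$, the second claim follows. ∎

From now on we fix $q\ge5$. With $b$ as in Lemma 5, taken to have positive integer values, define
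$$a_0=M_0=b(n),\qquad a_{i+1}=3a_i^2,\qquad M_{i+1}=a_{i+1}!\cdot M_i,$$
and put $a=a_{q+4}$ and $M=M_{q+4}$. Since $3a_i=(3b(n))^{2^i}$, the number $a$ is polynomial in $n$. Hence $M$ has polynomially many bits, and both numbers are computable in time polynomial in $n$.

Consider a subformula $\eta$ of an operator of rank at most $q$. At most $q+1$ variables are in scope at $\eta$. Once we fix a state for each configuration variable in scope, $\eta$ defines a set of tuples of natural numbers. These tuples list the values of the number variables and the counters of the configuration variables.

**Lemma 8.** *If $X_1,\dots,X_r$ are $R$-periodic, then every set defined in this way is $(a,MR)$-simple.*

*Proof.* A linear set from Lemma 5 is obtained by three projections from
$$\{(\mathbf x,\lambda_1,\lambda_2,\lambda_3)\in\mathbb N^6:\mathbf x=\mathbf u+\lambda_1\mathbf p_1+\lambda_2\mathbf p_2+\lambda_3\mathbf p_3\},$$
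which is $(a_0,M_0)$-simple. By Lemma 7 and closure under unions, $\mathit{Path}_{s,s'}$ is $(a_3,M_3)$-simple.

The atoms $X_t(c')$ define $(1,R)$-simple sets, and the arithmetic atoms define $(1,1)$-simple sets. Repeating a variable within an atom at most triples the coefficients. Thus every atom defines an $(a_4,M_4R)$-simple set.

By structural induction, a subformula of rank $i$ defines $(a_{4+i},M_{4+i}R)$-simple sets. Indeed, Boolean connectives preserve the parameters. An existential quantifier over numbers is a projection, to which Lemma 7 applies. An existential quantifier over configurations is a union of $n$ projections, one for each state. Universal quantifiers reduce to existential ones by complementation. ∎

**Corollary 9.** *Let $\theta$ have rank at most $q$, and let $X_1,\dots,X_r$ be $R$-periodic.*

1. *The set $\theta(X_1,\dots,X_r)$ is $MR$-periodic.*
2. *The truth value of $\theta$ at $(s,v)$ is unchanged if, for every $i\ge1$, the quantifiers at nesting level $i$ range only over numbers and counter values up to $V_i=(a(q+2))^i(v+MR)$.*

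*Proof.* The first item follows from Lemma 8 and Observation 6(3).

For the second, put $V_0=v+MR$ and consider a quantifier at level $i$. At most $q$ variables are in scope before it. Suppose their values are at most $V_{i-1}$. By Lemmas 8 and 7(1), if there is a witness (or a counterexample, for a universal quantifier), then there is one of value at most
$$a(qV_{i-1}+2MR)\le a(q+2)V_{i-1}=V_i.$$
By induction from the innermost quantifiers outward, the restricted and unrestricted evaluations agree on all assignments within the bounds. ∎

## 5 Model Checking CTL+Sync in Polynomial Space

Put $B=4n\cdot n!\cdot M$. This number depends only on $n$ and the fixed $q$, and has polynomially many bits. The following theorem extends the periodicity theorem of [1] for CTL+UA to the full logic, and further to $\mathrm{CTL{+}FO}_q$.

**Theorem 10.** *If $\varphi$ is a $\mathrm{CTL{+}FO}_q$ formula of depth $\delta$, then $[\![\varphi]\!]$ is $B^\delta$-periodic.*

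*Proof.* We use structural induction. Atomic formulas define 1-periodic sets, and Boolean connectives preserve periodicity. If the outermost operator is not Boolean, then its operands define $B^{\delta-1}$-periodic sets. The claim follows from Lemma 2 and (1) for the two Until operators of CTL, and from Corollary 9(1) for first-order operators. ∎

We can now prove our main result.

**Theorem 11.** *The model-checking problem for CTL+Sync over OCAs is PSPACE-complete. The same holds for $\mathrm{CTL{+}FO}_q$, for every fixed $q\ge5$.*

*Proof.* Hardness holds already for CTL [7]; see Remark 12. For the upper bound, let $\varphi$ have depth $\delta$ and put $R=B^\delta$. This number has polynomially many bits. By Theorem 10, every subformula of $\varphi$ defines an $R$-periodic set.

*Testing for a path.* Suppose we have a membership test for a set $X$. Let $\mathrm{Reach}_X(c,\ell,c')$ state that some path of length $\ell$ leads from $c$ to $c'$, with all configurations except possibly the last in $X$. For $\ell\le1$ we check this directly. For $\ell\ge2$ we use Savitch's recursion [12]: we try each possible midpoint $c''$ and test
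$$\mathrm{Reach}_X(c,\lfloor\ell/2\rfloor,c'')\quad\text{and}\quad\mathrm{Reach}_X(c'',\lceil\ell/2\rceil,c').$$
If $c$ has counter value $v$, only midpoints with counter value at most $v+\lfloor\ell/2\rfloor$ need be tried. So no counter value tried anywhere in the recursion exceeds the initial $v+\ell$. The recursion has depth $O(\log\ell)$. Apart from the membership tests, it uses space polynomial in the size of $\mathcal A$ and the bit lengths of its arguments. Taking $X=S\times\mathbb N$ decides $c\xrightarrow{\ell}c'$.

*The algorithm.* We decide $c\in[\![\psi]\!]$ by recursion on the subformulas $\psi$ of $\varphi$. If the counter of $c$ exceeds $2R$, we first subtract a multiple of $R$ to bring it into $(R,2R]$. By periodicity, this does not change the answer. We then distinguish cases, answering all membership questions about the operands of $\psi$ by recursive calls.

- Atomic formulas and Boolean connectives are evaluated directly.
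- For the two Until operators of CTL, by (1) it suffices to decide $c\in\mathrm{EU}(X,Y)$ and $c\in\mathrm{EG}(X)$, where $X,Y$ are Boolean combinations of the operands. Take $D$ from Lemma 3. The first holds iff $\mathrm{Reach}_X(c,\ell,c')$ for some $\ell<D$ and $c'\in Y$. The second holds iff $\mathrm{Reach}_X(c,D,c')$ for some $c'\in X$. In both cases we enumerate the candidates $c'$, whose counter values are at most $2R+D$.
- For $\psi=\theta(\psi_1,\dots,\psi_r)$, we evaluate $\theta$ by nested loops over the ranges of Corollary 9(2). Atoms $c'\xrightarrow{i}c''$ are decided as above, and atoms $X_t(c')$ by a recursive call on $\psi_t$.

*Space.* Apart from the input counter, every number used is at most $2^{\mathrm{poly}(n)}R$, and so has polynomially many bits. Each call therefore uses polynomial space of its own, including the stack for Reach. The calls are nested to depth at most $|\varphi|$, and successive calls reuse their space. The total space is polynomial. ∎

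**Remark 12 (Lower bounds).** Göller and Lohrey [7] prove PSPACE-hardness even for a fixed CTL formula. Their automata may deadlock, which makes no difference here: add a sink that can be entered from every configuration, and restrict the path quantifiers of the formula to paths that avoid it.

The bound on the rank in Theorem 11 cannot be dropped. Operators of unbounded rank express all of Presburger Arithmetic, which requires doubly exponential time [5].

**Corollary 13.** *For a fixed OCA and a fixed bound $\delta$ on the depth, model checking CTL+Sync takes linear time.*

*Proof.* Now $R=B^\delta$ is a constant. There are finitely many $R$-periodic sets of configurations, and every subformula defines one of them. Evaluate the formula bottom-up, using a fixed finite table for each operator. Then look up the given configuration, after reducing its counter as in the proof of Theorem 11. ∎

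## 6 Model Checking over Other Systems

We now vary the class of systems. The proofs for this section are in the appendix.

An OCA *with binary updates* allows arbitrary integer effects $e$, written in binary. Steps are defined as before, and every configuration must have a successor. Expanding the updates into unit steps would ordinarily destroy synchronization, so we give all expanded transitions the same duration.

**Theorem 14.** *Model checking CTL+Sync over OCAs with binary updates is EXPSPACE-complete.*

A finite Kripke structure is an OCA that ignores its counter. Chatterjee and Doyen [3] showed that model checking is then in $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$, and in $\mathsf{NP}^{\mathsf{NP}}$ for a formula $p\,UE\,p'$ with atomic $p,p'$. Their lower bounds were $\mathsf{P}^{\mathsf{NP}}_{\parallel}$ and $\mathsf{DP}$, respectively. We show that both upper bounds are optimal.

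Like [3], we encode truth assignments by residues modulo primes, an idea from [14]. The new point is to encode two assignments at once: an existential one in the bound $k$ of (3), and a universal one in the position $j$.

**Theorem 15.** *Over finite Kripke structures, model checking CTL+Sync is $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$-complete. For the fixed formula $p\,UE\,p'$, it is $\mathsf{NP}^{\mathsf{NP}}$-complete.*

Finally, decidability does not extend from a counter to a stack, because synchronization can compare the numbers of occurrences of two stack symbols.

**Theorem 16.** *There is a fixed CTL+UA formula whose model-checking problem over pushdown systems is undecidable.*

## A Appendix – Omitted Proofs

### A.1 Proof of Theorem 14

EXPSPACE-hardness holds already for a fixed CTL formula [6], with deadlocks removed as in Remark 12.

For the upper bound, let $W\ge1$ bound the absolute values of the effects of $\mathcal A$. We build an ordinary OCA $\mathcal A'$ of exponential size. It keeps the states of $\mathcal A$, now also labeled $\mathit{real}$, and has a sink labeled $\mathit{dead}$.

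Each transition $(s,g,e,s')$ becomes a chain of exactly $W$ transitions through fresh states. The first has guard $g$, and the others allow both guards. The first $|e|$ transitions add the sign of $e$ to the counter, and the rest add zero. If a decrement is due at counter value zero, the chain moves to the sink instead.

A path from a real configuration visits real configurations exactly at the multiples of $W$, unless and until it enters the sink. The steps of $\mathcal A$ correspond exactly to the paths of length $W$ between real configurations.

Define a translation $\varphi\mapsto\varphi'$ that fixes atomic formulas, commutes with the Boolean connectives, and satisfies
$$\begin{aligned}
(EX\varphi)'&=EX\,E(\neg\mathit{real})\,U\,(\mathit{real}\wedge\varphi'),\\
(E\varphi U\psi)'&=E(\mathit{real}\Rightarrow\varphi')\,U\,(\mathit{real}\wedge\psi'),\\
(A\varphi U\psi)'&=A(\mathit{real}\Rightarrow\varphi')\,U\,(\mathit{dead}\vee(\mathit{real}\wedge\psi')),\\
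(\varphi\,UA\,\psi)'&=(\mathit{real}\Rightarrow\varphi')\,UA\,(\mathit{dead}\vee(\mathit{real}\wedge\psi')),\\
(\varphi\,UE\,\psi)'&=(\mathit{real}\Rightarrow\varphi')\,UE\,(\mathit{real}\wedge\psi').
\end{aligned}$$
We claim, by induction, that $\varphi$ and $\varphi'$ agree on real configurations. The first two cases follow from the correspondence of steps.

For $A\varphi U\psi$, the paths that avoid the sink correspond to the infinite paths of $\mathcal A$. On a path that enters the sink, the real configurations form a finite path of $\mathcal A$, which extends to an infinite one. If $A\varphi U\psi$ holds, this finite path either already fulfils $\varphi U\psi$ or satisfies $\varphi$ throughout. In both cases the path of $\mathcal A'$ fulfils the translated Until.

For $UA$ and $UE$, a bound for the translated formula must be a multiple $Wk$ of $W$. For $UE$ this is immediate. For $UA$ it holds because every level contains a configuration outside the sink. The real configurations on level $Wj$ are those on level $j$ in $\mathcal A$, and the left operand holds trivially on the levels in between. Hence $Wk$ is a bound for the translated formula iff $k$ is a bound for the original one.

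The translation has linear size. Applying Theorem 11 to $\mathcal A'$ therefore uses exponential space. ∎

### A.2 Proof of Theorem 15

The upper bounds are those of [3]. For hardness we use the $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$-complete problem $\mathrm{SNSAT}_2$ (see [9]). Its input is a sequence of definitions
$$z_i:=\exists X_i\,\forall Y_i\ F_i(X_i,Y_i,z_1,\dots,z_{i-1}),\qquad i=1,\dots,m,$$
with propositional formulas $F_i$. The task is to decide whether $z_m$ is true.

We may assume that each $z_l$ occurs only negated in the formulas. To arrange this, insert the definition $\bar z_l:=\neg z_l$ and replace positive occurrences of $z_l$ by $\neg\bar z_l$. We may also assume that each $Y_i$ is nonempty and each $F_i$ is a disjunction of terms with at most three literals. This is achieved by adding universal variables for the subformulas of $F_i$, after pushing negations inward. Since $F_i$ is then monotone in the literals $\neg z_l$, the translation can be chosen to keep these literals negative: for each new variable, require only that it is true whenever its subformula is.

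**The gadget for one definition.** Consider $\exists X\,\forall Y\,F$. Assign the first $|X\cup Y|$ odd primes to the variables in $X\cup Y$. An integer *encodes* the assignment in which a variable is true iff its prime divides that integer.

Let $\Pi$ be the product of the primes of $Y$. Let $\pi_1,\dots,\pi_u$ list these primes together with 2. Then $u=|Y|+1<\Pi$.

The gadget has a *root*, a *goal* whose only successor is a sink, and several *strands*, which are disjoint except for the root and the goal. A strand of type $(I,J)$ has a *marked* state. This state is reachable from the root in exactly $j$ steps iff $j\in I$, and it reaches the goal in exactly $h$ steps iff $h\in J$.

Each of $I,J$ will be a singleton or an arithmetic progression of positive integers. A singleton $\{f\}$ is realized by a path of length $f$. A progression $f+\mu\mathbb N$ is realized by a path of length $f$ in parallel with a path of length $f+\mu$, where the latter has a cycle of length $\mu$ attached to an inner state.

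We include the following strands.

- For each $i\in\{1,\dots,u\}$, a strand with $I=\{i\}$ and $J=\{h:i+h>u\text{ and }\pi_i\mid i+h\}$.
- For each term $t$ of $F$, let $\mu_t$ be the product of the primes of its variables from $X\cup Y$. Take each pair of residues $\alpha,\beta$ modulo $\mu_t$ such that $\alpha+\beta$ satisfies the $X$-literals of $t$ and $\alpha$ satisfies its $Y$-literals. For this pair, include a strand with $I=\{j>u:j\equiv\alpha\}$ and $J=\{h\ge1:h\equiv\beta\}$, both modulo $\mu_t$.

Each $\mu_t$ is a product of at most three small primes, so the gadget has polynomial size.

Call the root and the marked states of the first kind *good*. Call a marked state of a term $t$ good if all literals $\neg z_l$ of $t$ are true. No other state is good. We claim that the root satisfies $\mathit{good}\,UE\,\mathit{goal}$ iff $\exists X\,\forall Y\,F$ holds.

Every path to the goal is longer than $u$, so a bound $k$ must exceed $u$. For such $k$, consider the requirement in (3) at each position $j$.

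- For $1\le j\le u$, it holds iff $\pi_j\mid k$.
- For $j=0$, it holds iff some path of length $k$ reaches the goal. This follows from the requirement at $j=1$, and so does the first conjunct of (3).
- For $u<j<k$, it holds iff some term of $F$ is true under the $X$-assignment encoded by $k$ and the $Y$-assignment encoded by $j$.

The first item says that $k$ is a multiple of $2\Pi$. The interval $u<j<k$ then contains $\Pi$ consecutive integers, which encode all $Y$-assignments. By the Chinese Remainder Theorem, every $X$-assignment is encoded by some positive multiple of $2\Pi$. This proves the claim.

For $m=1$, goodness can be given by a state label, and we obtain $\mathsf{NP}^{\mathsf{NP}}$-hardness for $p\,UE\,p'$.

**Combining the gadgets.** Build $m$ layers, where layer $r$ contains a copy of each of the gadgets for $z_1,\dots,z_r$. For each literal $\neg z_l$ of a term, add transitions from the marked states of that term in layer $r$ to the root for $z_l$ in layer $r-1$.

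Label all roots by $\mathit{root}$, all roots and marked states by $p$, and the goals of layer $r$ by $g_r$. Define
$$\Phi_0=\neg\mathtt{true},\qquad\Phi_r=\big(p\wedge\neg EX(\mathit{root}\wedge\Phi_{r-1})\big)\ UE\ g_r .$$
We show by induction on $r$ that, for $i\le r$, the root for $z_i$ in layer $r$ satisfies $\Phi_r$ iff $z_i$ is true. By the induction hypothesis, the left operand of $\Phi_r$ holds in exactly the good states of layer $r$. A path that leaves layer $r$ never reaches $g_r$, so it plays no role in (3). The claim about a single gadget now completes the step.

The formula $\Phi_m$ has $O(m)$ symbols, and it holds at the root for $z_m$ in layer $m$ iff $z_m$ is true. ∎

### A.3 Proof of Theorem 16

We reduce from the halting problem for two-counter machines started with zero counters [10]. We may assume that every decrement immediately follows a test showing that the counter is positive.

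The pushdown system follows the control of the machine. It pushes $a_i$ for an increment of counter $i$, and $b_i$ for a decrement. The halting state is labeled $\mathit{halt}$ and loops. At a test of counter $i$, the system guesses the outcome and passes through a state labeled $\mathit{zero}$ or $\mathit{pos}$ accordingly. This state has one additional transition, to a state $\mathit{chk}_i$ labeled $\mathit{chk}$.

Two deterministic branches leave $\mathit{chk}_i$, and both pop the entire stack. The first spends two steps on each $a_i$ and one step on every other symbol. The second does the same with $b_i$ in place of $a_i$. At the bottom of the stack, each branch visits a state labeled $\mathit{done}$ once and then stays in an unlabeled sink.

With stack content $w$, the branches see $\mathit{done}$ at times $|w|+|w|_{a_i}+\kappa$ and $|w|+|w|_{b_i}+\kappa$, for the same constant $\kappa$. So $\chi=\mathtt{true}\,UA\,\mathit{done}$ holds at $\mathit{chk}_i$ iff $|w|_{a_i}=|w|_{b_i}$, that is, iff counter $i$ is zero. Now consider
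$$E\Big[\big(\mathit{zero}\Rightarrow EX(\mathit{chk}\wedge\chi)\big)\wedge\big(\mathit{pos}\Rightarrow EX(\mathit{chk}\wedge\neg\chi)\big)\Big]\ U\ \mathit{halt}.$$
This formula holds in the initial configuration iff some path reaches $\mathit{halt}$ with all guesses correct. That happens iff the machine halts. ∎
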